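\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Xhat}{\hat{X}}
\newcommand{\muhat}{\hat{\mu}}
\newcommand{\gW}{\mathsf{W}}
\newcommand{\gD}{\mathsf{D}}
\DeclareMathOperator{\lev}{lev}
\newcommand{\DSM}[1]{\ensuremath{#1}\textup{\textsc{-dsm-cyc}}}
\newcommand{\DSMI}[1]{\ensuremath{#1}\textup{\textsc{-dsmi-cyc}}}

\title{On the Smallest Unsolvable Instances of \\
$k$-Dimensional Stable Matching with Cyclic Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how large a $k$-sided market with complete cyclic preferences must be
before weakly stable matchings can fail to exist. Let $N(k)$ be the least number
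of agents per type in an instance with no weakly stable matching. Earlier work
places $N(k)$ between $k+2$ and $O(k^3)$. We determine its order of growth by
proving that $6k/5 \leq N(k) \leq 68k-122$ for all $k \geq 3$. Computational
hardness sets in at the same scale: deciding whether a weakly stable matching
exists is NP-complete already with $O(k)$ agents per type. Moreover, for each
fixed $k \geq 3$ and $n$ agents per type, it is NP-hard to distinguish instances
that have a weakly stable matching from instances in which every matching has
$\Omega(n^{k-2})$ strongly blocking families. The negative results strengthen
the non-existence and NP-completeness theorems of Lam and Plaxton. They come from
a single reduction, in which all agents share a constant number of gadgets.
\end{abstract}

\section{Introduction}

Gale and Shapley~\cite{GS62} proved that every two-sided marriage market has a
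stable matching, and Knuth~\cite{Knu97} asked what happens with more than two
sides. In the cyclic version of his question, recorded by Ng and
Hirschberg~\cite{NH91} for three sides, there are $k$ types arranged in a circle
and $n$ agents of each type. Every agent ranks all agents of the following type.
The agents are to be divided into families with one member of each type, so that
no other family would make all of its members strictly better off. Such a
division is a weakly stable matching. We denote this problem by \DSM{k}, call $n$
the size of the instance, and call the instance solvable if it has a weakly
stable matching. The variant in which lists may be incomplete is denoted by
\DSMI{k}.

The first results said that small instances are solvable. Boros et
al.~\cite{BGJK04} proved this for $n \leq k$. Eriksson et al.~\cite{ESS06}
settled the case $k=3$, $n=4$, and conjectured that all \DSM{3} instances are
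solvable. Hofbauer~\cite{Hof16} proved solvability for $n \leq k+1$ in every
dimension $k \geq 3$, and Pashkovich and Poirrier~\cite{PP18} verified it by
computer for $k=3$, $n=5$.

Negative results began with incomplete lists. Bir\'o and McDermid~\cite{BM10}
gave an unsolvable \DSMI{3} instance and proved that solvability is NP-complete
in that model. Lam and Plaxton~\cite{LP22} transferred both results to \DSM{k}
for every $k \geq 3$, which refuted the conjecture. Hence the least size $N(k)$
of an unsolvable \DSM{k} instance is finite. Their construction gives
$N(3) \leq 90$. This was lowered to $45$ by Lerner and Lerner~\cite{LL21} and to
$20$ by Lerner~\cite{Ler21}, and a recent computation of Atashbar~\cite{Ata26}
gives $N(3) \in \{6,7\}$.

Much less has been known in higher dimensions. The reduction of Lam and Plaxton
multiplies the size of a \DSMI{k} instance by $k((k-1)^2+1)$, and Lerner and
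Lerner~\cite[Section~5]{LL21} describe an unsolvable \DSMI{k} instance of
size~$5$ for every~$k \geq 3$. To our knowledge, the best bounds for general $k$
have therefore been
\begin{equation*}
k+2 \;\leq\; N(k) \;\leq\; 5k\bigl((k-1)^2+1\bigr).
\end{equation*}

\subsubsection*{Our Techniques and Contributions}

We improve both bounds and show that $N(k) = \Theta(k)$. More precisely,
Theorems~\ref{thm:existence} and~\ref{thm:example} give
\begin{equation*}
6k/5 \;\leq\; N(k) \;\leq\; 68k-122 \qquad \text{for all } k \geq 3.
\end{equation*}
The upper bound is an improvement for every $k \geq 4$, and the lower bound for
every $k \geq 11$. In particular, Hofbauer's bound is not asymptotically tight.
Theorem~\ref{thm:hardness} strengthens the NP-completeness theorem of Lam and
Plaxton in two ways. First, the problem stays NP-complete when $n \leq Ck$, for
an absolute constant~$C$. Second, for every fixed $k \geq 3$ it is NP-hard to
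tell solvable instances from those in which every matching has $\Omega(n^{k-2})$
strongly blocking families. (Gap problems for three-sided markets in which agents
rank pairs were studied by Ostrovsky and Rosenbaum~\cite{OR14}.)

Our gadget is modeled on that of Lam and Plaxton. It is a grid of dummy agents in
which each row ranks the next row in a common order, and our analysis of it
develops their chain-of-admirers argument. They attach a grid of width
$\Theta(k^2)$ to every agent, which is wide enough that the agent's family cannot
stray from it. Lerner~\cite{Ler21} observed that, for $k=3$, two agents can
sometimes share a gadget. We depart from these constructions in two respects.
First, arbitrarily many agents share a gadget, and families are allowed to stray.
We show that only $O(k)$ families do so, however many agents share the gadget, so
$O(k)$ copies of a small unsolvable instance cannot all be spoiled. Second, the
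gadgets themselves carry a family through the types $3, \dots, k-1$, so these
types need no gadgets of their own. Five gadgets of width $O(k)$ then suffice.

The existence result starts from the top trading cycles procedure of Gale (see
Shapley and Scarf~\cite{SS74}). As in the greedy arguments
of~\cite{BGJK04,Hof16}, the aim is that most agents desire only agents that were
removed earlier. The new step is a way to cut long trading cycles into families
while disturbing only a few types.

\subsubsection*{Organization of This Paper}

Section~\ref{sec:preliminaries} fixes the terminology.
Section~\ref{sec:existence} proves the lower bound on $N(k)$.
Section~\ref{sec:gap} prepares the \DSMI{3} instances needed for the hardness
results. Section~\ref{sec:main} contains the main reduction and derives the upper
bound on $N(k)$ and the hardness results. Section~\ref{sec:conclusion} lists some
open questions.

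\section{Preliminaries}
\label{sec:preliminaries}

\subsection{The Models}

A \DSMI{k} instance has finitely many agents, each with a type in
$\{0, \dots, k-1\}$. Types, and indices of members of a family, are read
modulo~$k$. An agent $\alpha$ of type $t$ has a strictly ordered list $P_\alpha$
of some agents of type $t+1$. A \emph{family} is a tuple
$(\alpha_0, \dots, \alpha_{k-1})$ in which $\alpha_t$ has type $t$ and
$\alpha_{t+1} \in P_{\alpha_t}$ for all~$t$. A \emph{matching} $\mu$ is a
collection of pairwise disjoint families. For a member $\alpha_t$ of a family
in~$\mu$, we call $\mu(\alpha_t) = \alpha_{t+1}$ the \emph{partner}
of~$\alpha_t$.

Under a matching $\mu$, agent $\alpha$ \emph{desires} $\beta$ if
$\beta \in P_\alpha$ and either $\alpha$ is unmatched or $\beta$ precedes
$\mu(\alpha)$ in~$P_\alpha$. A family is \emph{strongly blocking}, or
\emph{blocking} for short, if each $\alpha_t$ desires $\alpha_{t+1}$. A matching
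with no blocking family is \emph{weakly stable}. A set of agents is \emph{closed}
if none of its members desires an agent outside it. A blocking family that meets
a closed set is contained in that set.

A \DSM{k} instance of size $n$ is a \DSMI{k} instance with $n$ agents of each
type and complete lists. Any matching of such an instance extends to a
\emph{perfect} matching, that is, one covering all agents, and the extension
creates no new blocking family. So a lower bound on the number of blocking
families need only be proved for perfect matchings.

In a \DSMI{3} instance, the agents of types $0$, $1$, and $2$ are called men,
women, and dogs. For a dog $z$, let $M(z)$ consist of the men in $P_z$ together
with the men $x$ for which some $y \in P_x$ has $z \in P_y$. A coloring $\chi$ of
the men is \emph{separating} if it is injective on $M(z)$ for every dog~$z$.

\subsection{Master Lists}

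The following fact is known; see Escamocher and O'Sullivan~\cite{EO18} for $k=3$.

\begin{lemma} \label{lem:master}
A \DSM{k} instance in which all agents of type $0$ have the same list is
solvable.
\end{lemma}

\begin{proof}
Start from the first agent on the common list and follow first choices. After $k$
steps we are back at the start, so we have a family in which everyone gets their
first choice. Remove it and repeat. In the resulting matching, an agent desires
only agents removed strictly earlier, so no family is blocking.
\end{proof}

\section{Solvability of Small \texorpdfstring{$k$}{k}-DSM-CYC Instances}
\label{sec:existence}

In this section, we construct a weakly stable matching for any \DSM{k} instance
of size $n < 6k/5$. Thus we assume throughout that $5n \leq 6k-1$.

\subsection{The Algorithm}
\label{sec:algorithm}

Let every remaining agent point to its favorite remaining agent, remove a cycle
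of pointers, and repeat until no agent is left. Let $C_1, \dots, C_\ell$ be the
cycles in order of removal. The cycle $C_i$ has the same number $w_i \geq 1$ of
agents of each type. For $\alpha \in C_i$, let $\sigma(\alpha)$ be the successor
of $\alpha$ on $C_i$, and call $\lev(\alpha) = i$ the \emph{level} of~$\alpha$.
By construction,
\begin{equation} \label{eq:level}
\text{if $\alpha$ prefers $\beta$ to $\sigma(\alpha)$, then }
\lev(\beta) < \lev(\alpha).
\end{equation}
Let $e = n - \ell = \sum_i (w_i - 1)$. If $e = 0$ or $\ell < k$, we output the
families $(\alpha, \sigma(\alpha), \dots, \sigma^{k-1}(\alpha))$, where $\alpha$
ranges over the agents of type~$0$.

Otherwise $1 \leq e \leq n-k$, and hence $5e \leq k-1$. Let $j = k-2e-1$, so that
$1 \leq j < \ell$. We call an agent \emph{early} if its level is at most~$j$, and
\emph{late} otherwise. Each type has the same number $u \geq 1$ of late agents.
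Let $i_1 > i_2 > \dots > i_a$ be the levels $i \leq j$ with $w_i \geq 2$, where
$0 \leq a \leq e$. Define
\begin{equation*}
r_0 = 0, \qquad r_h = r_{h-1} + w_{i_h} + 1 \quad (1 \leq h \leq a), \qquad
R = e + 2a.
\end{equation*}
Then $r_a \leq R$ and $1 \leq R \leq 3e < k$. We build a matching $\mu$ in three
steps.
\begin{enumerate}
\item
Every cycle $C_i$ with $i \leq j$ and $w_i = 1$ becomes a family.
\item
For each $h \in \{1, \dots, a\}$, write $w = w_{i_h}$ and $r = r_{h-1}$. Starting
at an agent of type $r+1$, cut $C_{i_h}$ into a \emph{short arc} of $w$ agents
followed by $w$ \emph{long arcs} of $k-1$ agents each. The last agents of these
arcs, which we call \emph{ends}, have types $r+w, r+w-1, \dots, r$. Extend each
arc by the favorite late agent of its end. Every extended long arc becomes a
family.
\item
The map $\sigma$ links the late agents of types $R, R+1, \dots, k-1, 0$ into $u$
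disjoint paths from type $R$ to type~$0$. Complete these paths to families using
the agents of types $1, \dots, R-1$ that are not yet in a family, in any way that
puts all the extended short arcs into one family.
\end{enumerate}

\subsection{Correctness of the Algorithm}

\begin{lemma} \label{lem:valid}
Steps~1--3 can be carried out and produce a perfect matching~$\mu$. The partner
of an end is its favorite late agent. We have $\mu(\alpha) = \sigma(\alpha)$ if
$\alpha$ is early and not an end, and also if $\alpha$ has a type in
$\{R, \dots, k-1\}$.
\end{lemma}

\begin{proof}
There is exactly one end of each type $0, \dots, r_a - 1$, and there are no other
ends. So the late agents chosen in Step~2 have distinct types, and Steps~1 and~2
form $\sum_{i \leq j} w_i = n-u$ disjoint families. Hence $u$ agents of each type
remain. The late agents in these families, and the early agents outside them, all
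have types in $\{1, \dots, r_a - 1\}$. Thus the remaining agents of types
$R, \dots, k-1, 0$ are exactly the agents on the paths of Step~3.

The $h$th extended short arc occupies the types $r_{h-1}+1, \dots, r_h$. So these
arcs together contain one agent of each type $1, \dots, r_a$. If $r_a < R$, they
can be added to any one path. If $r_a = R$, they can be added to the path that
begins with their agent of type~$R$. The claims about partners now follow from
the construction.
\end{proof}

\begin{theorem} \label{thm:existence}
Let $k \geq 3$. Every \DSM{k} instance of size $n < 6k/5$ has a weakly stable
matching, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
The algorithm clearly runs in polynomial time. Suppose that
$(\alpha_0, \dots, \alpha_{k-1})$ blocks its output. If $e = 0$, then all
partners are given by~$\sigma$, and by~\eqref{eq:level} the level strictly
decreases all the way around the family, which is impossible. If $\ell < k$,
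then~\eqref{eq:level} gives $\lev(\alpha_0) > \dots > \lev(\alpha_{k-1})$, which
is also impossible. So the output is the matching $\mu$ of
Lemma~\ref{lem:valid}. By that lemma and~\eqref{eq:level}, the set of early
agents is closed, and
\begin{equation} \label{eq:descent}
\lev(\alpha_R) > \lev(\alpha_{R+1}) > \dots > \lev(\alpha_{k-1})
> \lev(\alpha_0).
\end{equation}

Case~1: All members of the family are late. Then~\eqref{eq:descent} requires
$k-R+1$ distinct levels greater than~$j$. However,
$n + 4e + 1 \leq 5n - 4k + 1 \leq 2k$, so the number of such levels is
\begin{equation*}
\ell - j = n - k + e + 1 \leq k - 3e \leq k - R.
\end{equation*}

Case~2: All members of the family are early. By~\eqref{eq:descent},
\begin{equation*}
\lev(\alpha_0) \leq j - (k-R) = 2a - e - 1 \leq a - 1.
\end{equation*}
The level cannot decrease all the way around the family, so some member is an
end. Let $t \geq 0$ be least such that $\alpha_t$ is an end, say of an arc
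of~$C_{i_h}$. Then $t \geq r_{h-1} \geq h-1$. The level decreases at each of the
first $t$ steps, so $i_h = \lev(\alpha_t) \leq a-1-t \leq a-h$. But
$i_h > i_{h+1} > \dots > i_a \geq 1$ gives $i_h \geq a-h+1$, a contradiction.
\end{proof}

\section{Gap Hardness of 3-DSMI-CYC}
\label{sec:gap}

In this section, we construct the \DSMI{3} instances used in
Theorem~\ref{thm:hardness}. They are not needed for the upper bound on $N(k)$.

A \emph{3CNF-5 formula} is a CNF formula in which each clause has three literals
on distinct variables and each variable occurs in exactly five clauses.
Feige~\cite[Proposition~2.1.2]{Fei98} proved that for some constant
$\varepsilon > 0$, it is NP-hard to distinguish satisfiable 3CNF-5 formulas from
those in which every assignment falsifies at least an $\varepsilon$ fraction of
the clauses. We fix a rational $\varepsilon$ with this property. Our construction
is a bounded-degree version of Chv\'atal's reduction~\cite{Chv73} from
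satisfiability to the existence of a kernel in a digraph.

\subsection{The Reduction}
\label{sec:gap-reduction}

Let $\varphi$ be a 3CNF-5 formula with $q$ clauses, and hence $3q/5$ variables.
We first build a digraph $G$ whose edges have types in $\{0,1,2\}$.
\begin{itemize}
\item
For each variable, take a directed $10$-cycle whose edges alternate between types
$0$ and~$1$. Mark its vertices alternately with the variable and its negation.
\item
For each clause, take a directed $5$-cycle with edge types $0,1,0,1,2$. Assign
the three literals of the clause to the three vertices not on the edge of
type~$2$. From each of these vertices, add an edge of type~$2$ to a vertex of a
variable cycle marked with its literal. Use a different target for every
occurrence.
\end{itemize}
The digraph has $11q$ vertices, and the edges at any vertex have distinct types.
The underlying undirected graph is simple. It has no triangle, because the edges
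joining different cycles are pairwise disjoint.

The instance $X$ has one agent of type $t$ for each edge of type~$t$, and one
private agent of type $t$ for each vertex that meets no edge of type~$t$. Thus
each vertex $v$ has a triple $F_v$ of agents, one of each type, and two triples
share at most one agent. A private agent of $v$ lists only its successor
in~$F_v$. The agent of an edge from $v$ to $v'$ lists its successor in $F_{v'}$
first and its successor in $F_v$ second.

\subsection{Correctness of the Reduction}

\begin{lemma} \label{lem:gap}
The instance $X$ of Section~\ref{sec:gap-reduction} has the following properties.
\begin{enumerate}
\item[(a)]
It has at most $11q$ agents of each type, every agent lies in at most two
families, and a separating coloring with $13$ colors can be found in polynomial
time.
\item[(b)]
If $\varphi$ is satisfiable, then $X$ is solvable.
\item[(c)]
If every assignment falsifies at least $\varepsilon q$ clauses, then every
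matching of $X$ has at least $\varepsilon q/5$ blocking families.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the three pairs of agents in a family lies in some~$F_v$. If the three
vertices so obtained were distinct, they would form a triangle. So two of them
coincide, and the families of $X$ are exactly the triples~$F_v$. Matchings
therefore correspond to independent sets $K$ of~$G$. By the order of the lists,
$F_v$ is blocking if and only if neither $v$ nor any out-neighbor of $v$ is
in~$K$. We call such a vertex \emph{undominated}.

For (a), only the coloring needs an argument. Every agent lists at most two
agents and is listed by at most two. Each man in $P_z$ lies in a family with~$z$,
so all men in $M(z)$ reach $z$ in two steps along the lists. Hence
$|M(z)| \leq 4$, and each man lies in at most four sets $M(z)$. A man must
therefore differ in color from at most $12$ others, and greedy coloring succeeds.

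For (b), fix a satisfying assignment and put into $K$ the vertices of the
variable cycles that are marked with true literals. From each clause cycle,
delete the vertices with an edge to one of these. At least one vertex is deleted,
so directed paths remain. Add to $K$ the last vertex of each path and every
second vertex before it. Then $K$ is independent and no vertex is undominated.

For (c), let $K$ be independent. Suppose that one of our cycles has no
undominated vertex, and that no edge leaving the cycle ends in~$K$. Then $K$
contains exactly one of any two consecutive vertices of that cycle. For a clause
cycle this is impossible, since $5$ is odd. For a variable cycle it means that
$K$ selects the five vertices of one literal, which we declare true. Give the
other variables arbitrary values. For every false clause, there is now an
undominated vertex on its own cycle or on the cycle of one of its variables. Each
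undominated vertex accounts in this way for at most five clauses.
\end{proof}

\section{Non-Existence and Hardness for \texorpdfstring{$k$}{k}-DSM-CYC}
\label{sec:main}

In this section, we reduce \DSMI{3} directly to \DSM{k}. The reduction has an
integer parameter $s \geq 1$ that amplifies the number of blocking families. Only
part~(b) of Theorem~\ref{thm:hardness} uses $s > 1$.

\subsection{The Reduction}
\label{sec:reduction}

Let $k \geq 3$ and $s \geq 1$. Let $X$ be a \DSMI{3} instance with $m_0$ men,
$m_1$ women, and $m_2$ dogs. Let $\chi$ be a separating coloring with colors
$1, \dots, c$, and let $\nu_i$ be the number of men of color~$i$. For any integer
\begin{equation} \label{eq:size}
n \;\geq\; 2m_0 + m_1 + m_2 + \bigl(c(2k-4) + 2k-2\bigr)s,
\end{equation}
we construct a \DSM{k} instance $\Xhat$ of size~$n$.

There are $c+2$ \emph{gadgets}, named $\gD, \gW, 1, \dots, c$. The last $c$ are
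the \emph{color gadgets}. Gadget $\rho$ has a \emph{width} $L_\rho$ and consists
of the agents $(\rho, p, t)$ with $1 \leq p \leq L_\rho$ and
$0 \leq t \leq k-1$. Here $t$ is the type of the agent and $p$ is its
\emph{position}. The agents of one type in a gadget form a \emph{row}, ordered by
position. Each gadget also has a \emph{home type}, and an \emph{entrance}
$E_\rho$, which is a prefix of one of its rows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccl}
gadget & width & home type & entrance \\ \hline
$i \in \{1, \dots, c\}$ & $2\nu_i + (2k-4)s$ & $0$ &
  first $\nu_i + (k-3)s$ agents of type $3 \bmod k$ \\
$\gW$ & $m_1 + (k-1)s$ & $1$ & first $m_1$ agents of type $1$ \\
$\gD$ & at least $m_2 + (k-1)s$ & $2$ & first $m_2$ agents of type $2$
\end{tabular}
\end{center}
We choose $L_\gD$ so that the widths sum to~$n$, which is possible
by~\eqref{eq:size}.

We identify the men of color $i$ with the first $\nu_i$ agents of type $0$ in
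gadget~$i$, the women with the agents of $E_\gW$, and the dogs with the agents of
$E_\gD$. The words man, woman, and dog refer only to these agents. All other
agents are \emph{dummies}.

The list of an agent $\alpha$ of type $t$ in gadget $\rho$ has three consecutive
parts.
\begin{itemize}
\item
The first part is the \emph{head}. The head of a dummy is empty. The head of a
man or a woman is $P_\alpha$. The head of a dog is obtained from $P_\alpha$ by
replacing each man $x$ with the agents of $E_{\chi(x)}$ in order of position.
\item
The second part is the row of type $t+1$ in gadget~$\rho$, in order of position.
\item
The third part consists of all other agents of type $t+1$, sorted by gadget in
the order $\gD, \gW, 1, \dots, c$, and within each gadget by position.
\end{itemize}
No agent is listed twice, because $\chi$ is separating and the head of an agent
lies outside its own gadget.

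\subsection{Correctness of the Reduction}

The reduction need not preserve unsolvability. Lemma~\ref{lem:sound} says that it
can fail only near a few agents, whose number does not depend on the size of~$X$.
Lemma~\ref{lem:complete} says that solvability is always preserved. We prove them
in Sections~\ref{sec:sound} and~\ref{sec:complete}, after deriving our two
remaining theorems.

\begin{lemma} \label{lem:sound}
Let $\muhat$ be a perfect matching of $\Xhat$ with fewer than $s^k$ blocking
families. Then there are a matching $\mu$ of $X$ and at most $(c+2)((k-1)s-1)$
\emph{exceptional} sets, each consisting of at most three agents of~$X$, with the
following properties.
\begin{enumerate}
\item[(a)]
If $\mu$ has $b$ blocking families that avoid all exceptional sets, then $\muhat$
has at least $b s^{k-3}$ blocking families.
\item[(b)]
If $s = 1$, then each exceptional set can be ordered so that every member after
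the first is on the list in $X$ of the previous member.
\end{enumerate}
\end{lemma}

\begin{lemma} \label{lem:complete}
If $X$ is solvable, then $\Xhat$ is solvable.
\end{lemma}

\begin{theorem} \label{thm:example}
Let $k \geq 3$ and $n \geq 68k-122$. Then some \DSM{k} instance of size $n$ has
no weakly stable matching.
\end{theorem}

\begin{proof}
Lerner and Lerner~\cite[Theorem~2]{LL21} give an unsolvable \DSMI{3} instance
with three men, three women, and three dogs. Let $X$ be the disjoint union of
$5k-9$ copies of it. Giving the three men of each copy the colors $1,2,3$ yields
a separating coloring. With $c = 3$ and $s = 1$, the right side
of~\eqref{eq:size} is
\begin{equation*}
12(5k-9) + 3(2k-4) + 2k-2 = 68k-122,
\end{equation*}
so the reduction produces an instance $\Xhat$ of size~$n$.

Suppose that $\Xhat$ has a weakly stable matching $\muhat$, which we may take to
be perfect. Lemma~\ref{lem:sound} gives a matching $\mu$ of $X$ and at most
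$5k-10$ exceptional sets. By part~(b), each of these sets lies within one copy.
So some copy meets none of them. This copy is unsolvable, and therefore contains
a blocking family of~$\mu$. By part~(a), $\muhat$ has a blocking family, a
contradiction.
\end{proof}

\begin{theorem} \label{thm:hardness}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[(a)]
With $k$ part of the input, it is NP-complete to decide whether a \DSM{k}
instance of size $n \leq Ck$ is solvable.
\item[(b)]
For every fixed $k \geq 3$, it is NP-hard to distinguish solvable \DSM{k}
instances from those in which every matching has at least $(n/(Ck))^{k-2}$
strongly blocking families, where $n$ is the size of the instance.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta = \varepsilon/500$ and $C = 88/\delta + 28$. Let $\varphi$ be a
3CNF-5 formula with $q$ clauses. Replacing $\varphi$ by a constant number of
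disjoint copies, we may assume that $\delta q \geq 3$ in part~(a) and that
$\delta q \geq k$ in part~(b). For (a), let $k = \lfloor \delta q \rfloor$ and
$s = 1$. For (b), let $s = \lfloor \delta q/k \rfloor$. In both cases,
$\delta q/2 \leq ks \leq \delta q$.

Take the instance $X$ and the coloring of Lemma~\ref{lem:gap}, and apply the
reduction with $c = 13$ and $n = 44q + 28ks$. This $n$ satisfies~\eqref{eq:size}
and $n \leq Cks$, and $\Xhat$ is built in polynomial time. If $\varphi$ is
satisfiable, then $\Xhat$ is solvable by Lemmas~\ref{lem:gap}(b)
and~\ref{lem:complete}.

Suppose instead that every assignment falsifies at least $\varepsilon q$ clauses.
We claim that every perfect matching $\muhat$ of $\Xhat$ has at least $s^{k-2}$
blocking families. We may assume that it has fewer than~$s^k$, so that
Lemma~\ref{lem:sound} applies. There are at most $15ks$ exceptional sets. They
contain at most $45ks$ agents, and so they meet at most $90ks$ families of~$X$.
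By Lemma~\ref{lem:gap}(c), $\mu$ has at least $\varepsilon q/5 \geq 100ks$
blocking families. At least $s$ of them avoid the exceptional sets, and the claim
follows from Lemma~\ref{lem:sound}(a).

Since $s \geq n/(Ck)$, this proves (b) and the hardness in (a). Membership in NP
holds because weak stability can be checked in time polynomial in $n$
and~$k$~\cite[Theorem~1]{LP22}.
\end{proof}

\begin{remark}
The dummies in a row all have the same list. So each of the types
$3, \dots, k-1$ uses at most five distinct lists in Theorem~\ref{thm:example},
and at most fifteen in Theorem~\ref{thm:hardness}. By Lemma~\ref{lem:master} and
cyclic symmetry, an unsolvable instance needs at least two distinct lists in
every type.
\end{remark}

\subsection{Properties of the Gadget}
\label{sec:gadget}

In this subsection and the next, $\muhat$ is a perfect matching of $\Xhat$ with
fewer than $s^k$ blocking families. We call an agent \emph{content} if its
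partner is in its head. A dummy is never content, and the partner of a content
agent lies in another gadget. We follow chains of desire that start in the
entrance of a gadget. Lemma~\ref{lem:chain} shows that these chains lose track of
at most $s$ families in each row. Lemma~\ref{lem:escape} deduces that few
families stray from the gadget, and Lemma~\ref{lem:paths} shows that in a color
gadget the chains reach every man.

Fix a gadget~$\rho$. For a non-content agent $\alpha$ of~$\rho$, let
$\pi(\alpha)$ be the position of its partner if the partner is in~$\rho$, and let
$\pi(\alpha) = L_\rho + 1$ otherwise. Then $\alpha$ desires every agent of the
next row whose position is less than $\pi(\alpha)$.

We define prefixes $S_0, \dots, S_k$ of successive rows, starting with
$S_0 = E_\rho$. If $S_j$ has fewer than $s$ non-content agents, let
$S_{j+1} = \emptyset$. Otherwise, let $B_j$ consist of $s$ non-content agents of
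$S_j$ with the largest values of~$\pi$, and let $S_{j+1}$ consist of the agents
of the next row with position less than $\min_{\alpha \in B_j} \pi(\alpha)$.
Every agent of $B_j$ desires every agent of $S_{j+1}$. If $S_{j+1}$ is nonempty,
then $B_0, \dots, B_j$ are all defined.

\begin{lemma} \label{lem:chain}
Let $0 \leq j \leq k-2$. Among the non-content agents of $S_j$, at most $s$ have
a partner outside $S_{j+1}$, and at most $s-1$ have a partner outside~$\rho$.
\end{lemma}

\begin{proof}
We first prove both bounds for any $j \leq k-1$ such that $S_{j+1}$ is not a
whole row. They are trivial if $B_j$ is undefined. Otherwise, the minimum of
$\pi$ on $B_j$ is at most~$L_\rho$, so some member of $B_j$ has its partner
in~$\rho$. No two agents have the same partner, so $\pi$ is strictly below this
minimum on the non-content agents of $S_j \setminus B_j$. Their partners are thus
in $S_{j+1}$, and both bounds follow.

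Consequently, for all $j \leq k-1$,
\begin{equation} \label{eq:shrink}
|S_{j+1}| \;\geq\; |S_j| - s - (\text{number of content agents in } S_j),
\end{equation}
since this inequality is trivial when $S_{j+1}$ is a whole row.

It remains to show that none of $S_1, \dots, S_{k-1}$ is a whole row. Suppose
that one of them is. Then $S_0$ is nonempty. We apply~\eqref{eq:shrink} from the
whole row onwards, at most $k-1$ times. If $\rho$ is a color gadget~$i$, it has
at most $\nu_i$ content agents, so
$|S_k| \geq L_i - (k-1)s - \nu_i = |E_i|$. If $\rho$ is $\gW$ or~$\gD$, then
$S_1, \dots, S_{k-1}$ contain only dummies, so
$|S_k| \geq L_\rho - (k-1)s \geq |E_\rho|$. As $S_0$ and $S_k$ are prefixes of
the same row, we get $S_0 \subseteq S_k$ in either case. Hence
$B_0, \dots, B_{k-1}$ are defined, and choosing one agent from each of them
always gives a blocking family. There are $s^k$ choices, contrary to our
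assumption on~$\muhat$.
\end{proof}

We say that a family of $\muhat$ \emph{escapes from $\rho$ within $h$ steps} if
it contains an agent $\alpha \in E_\rho$ such that, for some
$g \in \{1, \dots, h\}$, the agents
$\alpha, \muhat(\alpha), \dots, \muhat^{g-1}(\alpha)$ are non-content agents
of~$\rho$, while $\muhat^g(\alpha)$ is outside~$\rho$.

\begin{lemma} \label{lem:escape}
Let $1 \leq h \leq k-1$. At most $hs-1$ families of $\muhat$ escape from $\rho$
within $h$ steps.
\end{lemma}

\begin{proof}
For such a family, let $j$ be least with
$\muhat^{j+1}(\alpha) \notin S_{j+1}$. Then $j \leq g-1 \leq h-1$, and
$\muhat^j(\alpha)$ is a non-content agent of $S_j$ with a partner outside
$S_{j+1}$. If $j = h-1$, then $g = h$ and this partner is outside~$\rho$. By
Lemma~\ref{lem:chain}, each $j < h-1$ accounts for at most $s$ families, and
$j = h-1$ accounts for at most $s-1$.
\end{proof}

\begin{lemma} \label{lem:paths}
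Let $x$ be a man of color~$i$. There are at least $s^{k-3}$ sequences
$(\beta_3, \dots, \beta_k)$ with $\beta_3 \in E_i$ and $\beta_k = x$ in which
each agent before the last desires the next.
\end{lemma}

\begin{proof}
If $k = 3$, then $x \in E_i$. Let $k \geq 4$ and $\rho = i$. The sets
$S_0, \dots, S_{k-4}$ contain only dummies, so~\eqref{eq:shrink} gives
$|S_{k-3}| \geq |E_i| - (k-3)s = \nu_i$. Since $S_{k-3}$ is a prefix of the row
of type~$0$, it contains~$x$. So every element of
$B_0 \times \dots \times B_{k-4} \times \{x\}$ is a sequence of the required
kind.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sound}}
\label{sec:sound}

We call a family $(\alpha_0, \dots, \alpha_{k-1})$ of $\muhat$ \emph{genuine} if
$(\alpha_0, \alpha_1, \alpha_2)$ is a family of $X$ and
$\alpha_3 \in E_{\chi(\alpha_0)}$. The first three members of the genuine
families form a matching $\mu$ of~$X$. We call a family of $\muhat$
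\emph{faulty} if it has a content member but is not genuine. For each faulty
family, we declare the set of its content members to be exceptional. This set
consists of at most three agents of~$X$.

\begin{lemma} \label{lem:faulty}
Every faulty family escapes from some gadget within $k-1$ steps.
\end{lemma}

\begin{proof}
Let $(\alpha_0, \dots, \alpha_{k-1})$ be faulty, and let $t \in \{0,1,2\}$ be
largest such that $\alpha_t$ is content. Then $\alpha_{t+1}$ lies in the entrance
of a gadget $\rho$ that does not contain~$\alpha_t$. Following partners from
$\alpha_{t+1}$, we reach $\alpha_t$ after $k-1$ steps, so we leave $\rho$ within
$k-1$ steps. Let $\beta$ be the last agent visited before we first leave~$\rho$.
The agents visited before $\beta$ have partners in~$\rho$, so they are not
content. If $\beta$ is not content either, then the family escapes from~$\rho$.

So suppose that $\beta$ is content. If $t \leq 1$, then $\rho$ is $\gW$ or~$\gD$,
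and the only non-dummy member of the family in $\rho$ is $\alpha_{t+1}$, which is
not content by the choice of~$t$. Hence $t = 2$, the gadget $\rho$ is a color
gadget~$i$, and $\beta = \alpha_0$ is a man of color $i$ with
$\alpha_1 \in P_{\alpha_0}$. Moreover, $E_i$ is part of the head of the
dog~$\alpha_2$, so $P_{\alpha_2}$ contains a man $x$ of color~$i$.

If $\alpha_1$ were content, then both $\alpha_0$ and $x$ would lie in
$M(\alpha_2)$. Since $\chi$ is separating, we would have $x = \alpha_0$, and the
family would be genuine. So $\alpha_1$ is a non-content woman whose partner
$\alpha_2$ lies in~$\gD$. Thus the family escapes from $\gW$ within one step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
By Lemmas~\ref{lem:escape} and~\ref{lem:faulty}, there are at most
$(c+2)((k-1)s-1)$ exceptional sets.

For (a), let $(x,y,z)$ be a blocking family of $\mu$ that avoids the exceptional
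sets. Each of $x$, $y$, and $z$ is either non-content or in a genuine family. A
non-content agent desires its entire head under~$\muhat$. A man or woman in a
genuine family has the same partner under $\mu$ and~$\muhat$. If $z$ is in a
genuine family, then $\muhat(z) \in E_{\chi(\mu(z))}$, and this block of its head
comes after $E_{\chi(x)}$ because $z$ prefers $x$ to~$\mu(z)$. So in all cases,
under~$\muhat$, the man $x$ desires~$y$, the woman $y$ desires~$z$, and the dog
$z$ desires every agent of $E_{\chi(x)}$. By Lemma~\ref{lem:paths}, at least
$s^{k-3}$ blocking families of $\muhat$ begin with $(x,y,z)$. Summing over
$(x,y,z)$ proves~(a).

For (b), order an exceptional set by type. The required property can fail only if
the set consists of a content man $\alpha_0$ and a content dog~$\alpha_2$, while
the woman $\alpha_1$ between them is not content. Their family then escapes from
$\gW$ within one step. When $s = 1$, Lemma~\ref{lem:escape} with $h = 1$ shows
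that there is no such family.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complete}}
\label{sec:complete}

Let $\mu$ be a weakly stable matching of~$X$. We build a matching $\muhat$ of
$\Xhat$ in three steps.
\begin{enumerate}
\item
For each $(x,y,z) \in \mu$, where $x = (i,p,0)$, form the family consisting of
$x$, $y$, $z$, and the agents $(i,p,t)$ with $3 \leq t \leq k-1$.
\item
In each gadget~$\rho$, list by position the agents of the home type that were not
used in Step~1. Suppose that the $r$th of them has position~$p$. Put it into a
family contained in~$\rho$, as follows. If $\rho$ is $\gW$ or~$\gD$, all other
members have position~$r$. If $\rho$ is a color gadget, the members of types $1$
and $2$ have position~$r$, and those of types $3, \dots, k-1$ have position~$p$.
\item
The families formed so far are disjoint. Call their members \emph{settled}. The
unsettled agents, with their lists restricted to unsettled agents, form a \DSM{k}
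instance. Add a perfect weakly stable matching of this instance.
\end{enumerate}
To see that Step~3 is possible, note that every agent whose type is the home type
of its gadget is settled. So the unsettled agents of type $0$ are dummies in
$\gW$ or~$\gD$, and $\gW$ has no unsettled agent of type~$1$. Hence every
unsettled agent of type $0$ ranks the unsettled agents of type $1$ by gadget in
the order $\gD, 1, \dots, c$, and within each gadget by position. Thus
Lemma~\ref{lem:master} applies.

Let $\alpha$ be a settled agent of gadget~$\rho$. The member of its family that
has the home type of $\rho$ also lies in~$\rho$, and we call the position of that
member the \emph{label} of~$\alpha$. In every row, the settled agents form a
prefix, along which the labels strictly increase. In a row that has the home type
or contains the entrance, all agents are settled and labels equal positions.

\begin{lemma} \label{lem:label}
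Suppose that a settled agent $\alpha$ desires $\beta$ under~$\muhat$. Then
$\beta$ is settled. Moreover, either $\beta$ is in the head of~$\alpha$, or
$\beta$ is in the same gadget as $\alpha$ and has a smaller label.
\end{lemma}

\begin{proof}
Every agent in a head lies in an entrance and is therefore settled. Suppose that
$\beta$ is not in the head of~$\alpha$. Then neither is $\muhat(\alpha)$, so
$\alpha$ is not a man, woman, or dog matched by~$\mu$. By Steps~1 and~2,
$\muhat(\alpha)$ is then in the same gadget as $\alpha$ and has the same label.
Since $\alpha$ prefers $\beta$ to $\muhat(\alpha)$, the agent $\beta$ precedes
$\muhat(\alpha)$ in the same row. So $\beta$ is settled and has a smaller label.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Suppose that $(\alpha_0, \dots, \alpha_{k-1})$ blocks~$\muhat$. By Step~3 it has
a settled member. By Lemma~\ref{lem:label} the set of settled agents is closed,
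so all members are settled. We call the step from $\alpha_t$ to $\alpha_{t+1}$ a
\emph{head step} if $\alpha_{t+1}$ is in the head of~$\alpha_t$. Every other step
stays in one gadget and lowers the label, so there is at least one head step.

A head step goes from a man to a woman, from a woman to a dog, or from a dog to
the entrance of a color gadget. These three kinds lead from a color gadget
to~$\gW$, from $\gW$ to~$\gD$, and from $\gD$ to a color gadget, respectively.
The family returns to the gadget in which it starts, so all three kinds occur.
Thus $(\alpha_0, \alpha_1, \alpha_2) = (x,y,z)$ for a man~$x$, a woman
$y \in P_x$, and a dog $z \in P_y$. Also, $\alpha_3 \in E_i$ for the color $i$ of
some man in~$P_z$. The remaining steps stay in gadget~$i$, so $\chi(x) = i$.
Since $x \in M(z)$ and $\chi$ is separating, we get $x \in P_z$. Hence $(x,y,z)$
is a family of~$X$.

Each of $x$ and $y$ is either unmatched under $\mu$ or has the same partner under
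$\mu$ and~$\muhat$. So $x$ desires $y$ and $y$ desires $z$ under~$\mu$. Since
$\mu$ is weakly stable, $z$ does not desire $x$ under~$\mu$. This leaves two
cases.

Case~1: $z$ is matched and prefers $\mu(z)$ to~$x$. Then $\muhat(z)$ lies in
$E_{\chi(\mu(z))}$, which precedes $E_i$ in the head of~$z$. So $z$ does not
desire~$\alpha_3$, a contradiction.

Case~2: $\mu(z) = x$. Let $p$ be the position of~$x$. Then $\muhat(z)$ is the
agent of $E_i$ at position~$p$, so the position of~$\alpha_3$, which is also its
label, is less than~$p$. But labels do not increase along the family from
$\alpha_3$ to $\alpha_k = x$, and $x$ has label~$p$, a contradiction.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that for complete cyclic preferences, both unsolvable instances and
NP-hardness first appear when the number of agents per type is proportional to
the number of types. The constants $6/5$ and $68$ are far apart, and we have no
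reason to believe that either is optimal. It would be interesting to know whether
$N(k)/k$ converges, and if so to what. Our bounds do not decide whether $N(3)$ is
$6$ or~$7$. We also leave open whether the exponent $k-2$ in
Theorem~\ref{thm:hardness}(b) can be raised.

\end{document}
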